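\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Jac}{\operatorname{Jac}}

\title[Conformality at a point: criteria of every order]{Conformality of quasiconformal mappings at a point: criteria of every order}
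\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasiconformal mapping, conformality at a point, Beurling transform}
\subjclass[2020]{30C62}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions on the Beltrami coefficient $\mu$ for conformality at the origin. If $|\mu|^{n+1}/(1-|\mu|^2)$ is integrable against $dx\,dy/|z|^2$, the condition is the existence of one explicit principal value of degree $n$ in $\mu$, and this hypothesis is optimal. For an arbitrary quasiconformal mapping, a degree of order $\log\log(1/|z|)$ suffices and no bounded degree does. The main tool extends Shishikura's inequality for the cross-ratio to every order, with constants independent of the maximal dilatation. We also find the sharp exponent of $C^{1+\alpha}$-conformality and answer a question of Reich and Walczak.
\end{abstract}

\maketitle

\section*{Introduction}

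A quasiconformal mapping is determined by its Beltrami coefficient up to a conformal change of the target coordinate. Its conformality at one given point is therefore a property of the coefficient. The classical results give sufficient conditions for this property. Here we look for conditions which are also necessary.

\begin{defn}
Let $\mu$ be measurable on a plane domain $D$, with $|\mu|<1$ a.e., and extend it by $0$ outside $D$. A {\it $\mu$-homeomorphism} of $D$ is a sense-preserving embedding $f:D\to\C$ of class $W^{1,1}_{\rm loc}$ with $f_{\bar z}=\mu f_z$ a.e. It is quasiconformal when $\|\mu\|_\infty<1$. It is {\it conformal at} $0$ if $(f(z)-f(0))/z$ has a finite non-zero limit as $z\to0$. We write
\[
dm=\frac{dx\,dy}{|z|^2},\qquad
I_n(r)=\int_{|z|<r}\frac{|\mu|^{n+1}}{1-|\mu|^2}\,dm,\qquad
A(r,R)=\{r<|z|<R\}.
\]
\end{defn}

The two basic criteria are the following.

\begin{thm}[Teichm\"uller, Wittich, Belinski\u\i, Lehto; see \cite{LV}, Chap.~V]\label{thm:TWB}
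A quasiconformal mapping with $I_0(1)<\infty$ is conformal at $0$.
\end{thm}

\begin{thm}[Gutlyanski\u\i--Martio \cite{GM}]\label{thm:GM}
A quasiconformal mapping with $I_1(1)<\infty$ is conformal at $0$, provided that $\iint_{A(r,1)}\mu(z)z^{-2}dx\,dy$ converges as $r\searrow0$.
\end{thm}

Shishikura derived both from one estimate. Let $|\cdot|_{\calC}$ denote the distance to $0$ in the cylinder $\calC=\C/2\pi i\Z$, and put
\begin{gather*}
\vphi_{z_1,z_2}(z)=\frac{z_1}{z(z-z_1)(z-z_2)},\qquad
\Delta(f;z_1,z_2)=\log\frac{f(z_1)}{z_1}-\log\frac{f(z_2)}{z_2},\\
J(\mu;z_1,z_2)=2\left|\iint_\C\frac{\mu\,\vphi_{z_1,z_2}}{1-|\mu|^2}\,dx\,dy\right|
+2\iint_\C\frac{|\mu|^2|\vphi_{z_1,z_2}|}{1-|\mu|^2}\,dx\,dy.
\end{gather*}
Here $f(0)=0$, and $\log(f(z)/z)$ is a continuous branch on $\C\sminus\{0\}$. For $K$-quasiconformal $f:\C\to\C$, he proved
\begin{equation}\label{eq:Sh}
|\Delta(f;z_1,z_2)|_{\calC}\le C(K)\,J(\mu;z_1,z_2)\qquad\text{if }0<|z_2|\le\delta(K)|z_1|,
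\end{equation}
and hence his Main Theorem, that $J\to0$ implies conformality (\cite{Sh}, Lemma 9 and Theorem 8). In another direction, Brakalova--Jenkins \cite{BJ} and Brakalova \cite{Br} extended Theorems \ref{thm:TWB} and \ref{thm:GM} to unbounded dilatation. The paper \cite{Br} starts from a characterization of conformality by extremal lengths in the image, and converts it into sufficient conditions on $\mu$.

The condition $J\to0$ forces $I_1(r)<\infty$ for small $r$, and so do the other general integral criteria known to us. Our aim is to go past square integrability. The new conditions involve non-local terms.

\begin{defn}
Let $Sg(z)=-\frac1\pi\,{\rm p.v.}\iint g(\zeta)(\zeta-z)^{-2}d\!\Area(\zeta)$ be the Beurling transform, and let $T\rho=z\,S(\rho/z)$. For bounded $\mu$, set
\[
\mu_1=\mu,\qquad \mu_{j+1}=\mu\,T\mu_j,\qquad \mu^{[n]}=\mu_1+\dots+\mu_n,\qquad\mu^{[0]}=0,
\]
\[
W_n(r)=\frac1\pi\iint_{A(r,1)}\frac{\mu^{[n]}}{z^2}\,dx\,dy,\qquad
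P_n(\mu;z_1,z_2)=\frac{z_2-z_1}{\pi z_1}\iint_\C\mu^{[n]}\vphi_{z_1,z_2}\,dx\,dy.
\]
We check in \S\ref{sec:Taylor} that these are well defined.
\end{defn}

\begin{thm}\label{thm:Criterion}
Let $n\ge0$, and let $f$ be a $\mu$-homeomorphism of a neighborhood of $0$ with $I_n(r)<\infty$ for some $r>0$. Then there is $c_0\neq0$ such that
\[
f(z)-f(0)=(c_0+o(1))\,z\,e^{-W_n(|z|)}\qquad(z\to0).
\]
In particular, $f$ is conformal at $0$ if and only if $W_n(r)$ converges as $r\searrow0$.
\end{thm}

The case $n=0$ and the sufficiency for $n=1$ correspond to the known results above. For a new case, let $z=e^{-t+i\theta}$, $b\in\C$, and
\begin{equation}\label{eq:Example}
\mu(z)=\frac{\cos t+b\cos\theta}{\sqrt t}\cdot\frac z{\bar z}\qquad\text{for large }t.
\end{equation}
Then $f(z)-f(0)\sim c\,z\,(\log\frac1{|z|})^{b^2-1}$ with $c\ne0$, so $f$ is conformal at $0$ exactly when $b=\pm1$ (see \S\ref{sec:Osc}).

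The hypothesis of Theorem \ref{thm:Criterion} is optimal for each individual modulus $|\mu|$.

\begin{thm}\label{thm:Modulus}
Let $q:\D\to[0,k]$ be measurable, where $0<k<1$.
\begin{enumerate}
\item[(a)] There is a quasiconformal mapping with $|\mu|=q$ a.e.\ in $\D$ which is conformal at $0$.
\item[(b)] If $\int_\D q^{n+1}dm=\infty$, there is a quasiconformal mapping with $|\mu|=q$ a.e.\ in $\D$ which is not conformal at $0$, although $W_1,\dots,W_n$ all converge.
\end{enumerate}
\end{thm}

Thus the criterion of order $n$ is valid for all $\mu$ with $|\mu|=q$ if and only if $q\in L^{n+1}(m)$. Part (a) answers a question of Reich and Walczak \cite{RW}, who treated radial $q$. Ryazanov \cite{R} solved their problem for the weaker notion of Belinski\u\i\ conformality (see also \cite{RV}). We do not know an earlier proof for conformality itself.

If the order is allowed to grow slowly, no integrability hypothesis is needed.

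\begin{thm}\label{thm:All}
Let $f:\C\to\C$ be any quasiconformal mapping fixing $0$ and $1$, and let $\|\mu\|_\infty\le k$ with $0<k<1$. Let $N(r)$ be positive integers such that $k^{N(r)}\log\frac1r\to0$ as $r\searrow0$. Then
\begin{equation}\label{eq:All}
f(z)=(1+o(1))\,z\exp\bigl(-P_{N(|z|)}(\mu;1,z)\bigr)\qquad(z\to0).
\end{equation}
In particular, $f$ is conformal at $0$ if and only if $P_{N(|z|)}(\mu;1,z)$ converges as $z\to0$. The condition on $N$ is necessary for \eqref{eq:All} to hold for all such $f$.
\end{thm}

Proposition \ref{prop:Degree} will show that no polynomials of degree less than $n$ can replace $W_n$ in the criterion of Theorem \ref{thm:Criterion}. Hence no bounded degree works for all quasiconformal mappings.

Theorem \ref{thm:All} is a short consequence of the holomorphic dependence on $\mu$. Theorem \ref{thm:Criterion} rests on our Main Theorem \ref{thm:Main}, which is the inequality
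\[
\bigl|\Delta(f;z_1,z_2)-P_n(\mu;z_1,z_2)\bigr|_{\calC}
\le C_n\iint_\C\frac{|\mu|^{n+1}}{1-|\mu|^2}\,|\vphi_{z_1,z_2}|\,dx\,dy
\]
for $|z_2|\le|z_1|$, with $C_n$ depending only on $n$. Already for $n=1$, it gives \eqref{eq:Sh} with an absolute constant, with $\delta=1$, and without quasiconformality. As in \cite{Sh} and \cite{A1}, we lift $f$ to the torus branched over $0,z_1,z_2,\infty$. Gr\"otzsch's argument compares the lift with an affine map. We compare it instead with a Lipschitz truncation of an approximate solution of the Beltrami equation.

The case $n=0$ also determines the best remainder term.

\begin{thm}\label{thm:Holder}
Let $f$ be a $\mu$-homeomorphism of a neighborhood of $0$ with $I_0(r)=O(r^\beta)$ as $r\searrow0$, where $\beta>0$. Then
\[
f(z)=f(0)+f'(0)z+O(|z|^{1+\alpha}),\qquad \alpha=\min\{\beta/2,\,1\}.
\]
For no $\beta$ can $O(|z|^{1+\alpha})$ be replaced by $o(|z|^{1+\alpha})$, even for quasiconformal $f$.
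\end{thm}

\begin{rem}
Theorem 3 of \cite{Sh} gives $\alpha<\beta/(2+\beta)$ for quasiconformal $f$. In that case our exponent can also be extracted from \eqref{eq:Sh}. See \cite{D} for related estimates.

Several of our tools are borrowed. The $\mu_j$ are the terms of the classical Neumann series of Bojarski and Ahlfors--Bers, written for $\log(f(z)/z)$. Lipschitz truncation is taken from Acerbi--Fusco \cite{AF}, and Theorem \ref{thm:Modulus} uses the fine layers familiar from homogenization. The passage from $L^1$ and $L^2$ to $L^p$ has an analogue in the asymptotic integration of linear differential equations \cite{HL}.
\end{rem}

\section{Taylor expansion of the cross-ratio}\label{sec:Taylor}

We first collect some standard facts. A $\mu$-homeomorphism is differentiable a.e., and for Borel sets $E$ it satisfies
\begin{equation}\label{eq:Area}
\iint_E(1-|\mu|^2)|f_z|^2dx\,dy=\iint_E\Jac f\,dx\,dy\le\Area f(E)
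\end{equation}
(\cite{LV}, Chap.~III). For $\|\mu\|_\infty<1$, let $f^\mu$ be the $\mu$-homeomorphism of $\C$ fixing $0$ and $1$. Then $f^{\lambda\mu}(z)$ is holomorphic in $\lambda$. The mappings with $\|\mu\|_\infty\le k<1$ form a compact family, in which a.e.\ convergence of the coefficients implies locally uniform convergence (\cite{AIM}, Chap.~5). Schottky's theorem (\cite{A2}, Chap.~1) says that a holomorphic $g:\D\to\C\sminus\{0,1\}$ satisfies
\begin{equation}\label{eq:Schottky}
\log|g(\lambda)|\le C\,\frac{1+\log^+|g(0)|}{1-|\lambda|}
\end{equation}
with an absolute constant $C$.

The operator $S$ sends $v_{\bar z}$ to $v_z$ and is an isometry of $L^2(\C)$. It is bounded on $L^p(|z|^adx\,dy)$ for $1<p<\infty$ and $-2<a<2p-2$ \cite{St}. Let $X_{p,s}$ be the space with norm $\||z|^s\rho\|_{L^p(m)}$. It follows that
\begin{equation}\label{eq:Tbounded}
T\text{ is bounded on }X_{p,s}\text{ for }1<p<\infty,\ |s|<1,\text{ and is an isometry of }X_{2,0}.
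\end{equation}
Let $X=L^4(\min\{|z|,|z|^{-1}\}\,dm)$. Splitting a function along the unit circle shows that $X=X_{4,1/4}+X_{4,-1/4}$, so $T$ is bounded on $X$. Since $L^\infty\subset X$, all $\mu_j$ are defined and belong to $X$.

\begin{defn}
For $z\neq0$, put
\begin{gather*}
\psi_z(\zeta)=\frac1{\zeta(z-\zeta)}+\frac{\one_{\{|\zeta|>|z|\}}}{\zeta^2},\qquad
\kappa(\zeta)=\frac{\min\{1,|\zeta|\}}{|1-\zeta|},\\
\calK\rho(z)=\int_\C|\rho(\zeta)|\,\kappa(\zeta/z)\,dm(\zeta).
\end{gather*}
\end{defn}

We have $|\psi_z(\zeta)|=\kappa(\zeta/z)/|\zeta|^2$. For $|z_2|\le|z_1|$ and a.e.\ $\zeta$,
\begin{equation}\label{eq:Decomp}
\begin{aligned}
\frac{z_2-z_1}{z_1}\,\vphi_{z_1,z_2}(\zeta)
&=\frac1{\zeta(z_1-\zeta)}-\frac1{\zeta(z_2-\zeta)}\\
&=\frac{\one_{A(|z_2|,|z_1|)}(\zeta)}{\zeta^2}+\psi_{z_1}(\zeta)-\psi_{z_2}(\zeta).
\end{aligned}
\end{equation}
H\"older's inequality gives $\calK\rho(z)\le C(z)\|\rho\|_X$. Hence integration against $\vphi_{z_1,z_2}$ is a bounded functional on $X$, and $P_n$ is well defined.

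\begin{lem}\label{lem:K}
If $\rho\in L^1(m)$, then $\calK\rho\in L^1(m)$. If $\rho\in L^p(m)$ with $2<p<\infty$, then $\calK\rho(z)\to0$ as $z\to0$.
\end{lem}

\begin{proof}
The measure $m$ is a Haar measure of the group $\C\sminus\{0\}$, and $\kappa\in L^{s}(m)$ for $1\le s<2$. Fubini's theorem gives the first claim. The second is clear when $\rho$ has compact support in $\C\sminus\{0\}$. It follows in general from $\calK\rho\le\|\kappa\|_{L^{p/(p-1)}(m)}\|\rho\|_{L^p(m)}$.
\end{proof}

\begin{lem}\label{lem:Taylor}
For bounded $\mu$, the function $\lambda\mapsto\Delta(f^{\lambda\mu};z_1,z_2)$ is holomorphic in $|\lambda|<1/\|\mu\|_\infty$. Its Taylor polynomial of order $n$ at $0$ is $P_n(\lambda\mu;z_1,z_2)$.
\end{lem}

\begin{proof}
Only the coefficients need to be identified. Suppose first that $\mu$ has compact support in $\C\sminus\{0\}$. For small $\lambda$, the series $\sigma=\sum_j\lambda^j\mu_j/z$ converges in $L^4(\C)$ and solves $\sigma=\lambda\mu\,(1/z+S\sigma)$. The Cauchy transform $v=\frac1{\pi z}*\sigma$ satisfies $v_{\bar z}=\sigma$ and $v_z=S\sigma$. So $ze^v$ is a $W^{1,4}_{\rm loc}$ solution of the Beltrami equation for $\lambda\mu$, and hence an entire function of $f^{\lambda\mu}$. Since it vanishes at $0$ and is $z+O(1)$ at $\infty$, it is a constant multiple of $f^{\lambda\mu}$. Thus $\Delta=v(z_1)-v(z_2)$, and the claim follows from the first line of \eqref{eq:Decomp}.

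In general, let $\mu^R=\mu\one_{A(1/R,R)}$ and $R\to\infty$. By induction, $(\mu^R)_j\to\mu_j$ in $X$. The functions $\Delta(f^{\lambda\mu^R};z_1,z_2)$ are locally uniformly bounded in $\lambda$ and converge to $\Delta(f^{\lambda\mu};z_1,z_2)$. Therefore their Taylor coefficients converge as well.
\end{proof}

\section{Gr\"otzsch-type inequality of order $n$}

\begin{defn}
Let $\Gamma\subset\C$ be a lattice. Periodicity always refers to $\Gamma$, and $\av{\cdot}$ is the mean over $\C/\Gamma$. A map $F:\C\to\C$ has {\it slope} $c$ if $F(w)-w-c\bar w$ is periodic. The periodic Beurling transform $S_\Gamma$ annihilates constants and sends $v_{\bar w}$ to $v_w$ for periodic $v$.
\end{defn}

\begin{thm}\label{thm:Torus}
Let $\nu$ be periodic, and let $F$ be a $\nu$-homeomorphism of $\C$ with slope $c\in\D$. Put
\[
\nu_1=\nu,\qquad\nu_{j+1}=\nu S_\Gamma\nu_j,\qquad c_j=\av{\nu_j},\qquad
\eps=\av{\frac{|\nu|^{n+1}}{1-|\nu|^2}}^{\frac1{n+1}},
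\]
and suppose that $\eps<\infty$. Then, with $C$ depending only on $n$,
\begin{gather}
|c_j|\le C\eps^j\quad(1\le j\le n),\qquad |c-(c_1+\dots+c_n)|\le C\eps^{n+1},\label{eq:Torus1}\\
(1-|c|)^{-1}\le C(1+\eps^{n+1}).\label{eq:Torus2}
\end{gather}
\end{thm}

The proof is given in Appendix A. It matters that $C$ does not depend on $\Gamma$, because our tori degenerate as $z_2/z_1\to0$.

We now relate slopes to cross-ratios. Fix distinct $z_1,z_2$ with $0<|z_2|\le|z_1|$, and write $\vphi=\vphi_{z_1,z_2}$ and $\ell=1+\log|z_1/z_2|$. On $A(|z_2|,e|z_1|)$ we have $|\vphi|\ge1/(8|z|^2)$, so
\begin{equation}\label{eq:Mass}
\iint_\C|\vphi|\,dx\,dy\ge\frac\pi4\,\ell.
\end{equation}
Let $\Pi:\C/\Gamma\to\CC$ be the double cover branched over $0,z_1,z_2,\infty$, with $\Pi(0)=\infty$. It pulls $\vphi\,dz^2$ back to a constant multiple of $dw^2$. Thus, for $g\ge0$,
\begin{equation}\label{eq:Mean}
\av{g\circ\Pi}\iint_\C|\vphi|\,dx\,dy=\iint_\C g\,|\vphi|\,dx\,dy.
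\end{equation}

\begin{lem}\label{lem:Lift}
There is a holomorphic function $H$ on $\D$, depending only on $\Pi$, with $H(0)=0$ and the following properties.
\begin{enumerate}
\item[(a)] With an absolute constant $C$, we have $|\Re H(c)|\le C\ell/(1-|c|)$ on $\D$, and $|H(c)|+|H'(c)|\le C\ell$ for $|c|\le\frac12$.
\item[(b)] Let $f$ be a $\mu$-homeomorphism of $\C$ onto $\C$ with $f(0)=0$, such that $|\vphi|/(1-|\mu|^2)$ is integrable. Put $\nu=(\mu\circ\Pi)\overline{\Pi'}/\Pi'$. Then there is a $\nu$-homeomorphism of $\C$ with a slope $c\in\D$ such that $\Delta(f;z_1,z_2)\equiv H(c)$ modulo $2\pi i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_0,w_1,w_2$ be half-periods over $0,z_1,z_2$. Put $L_cw=w+c\bar w$, and let $e_j(c)$ be the value at $L_cw_j$ of the Weierstrass function of $L_c\Gamma$. Then
\[
\Lambda(c)=\frac{e_2(c)-e_0(c)}{e_1(c)-e_0(c)}
\]
is holomorphic in $\D$, omits $0$ and $1$, and satisfies $\Lambda(0)=z_2/z_1$. Define $H=\log(\Lambda(0)/\Lambda)$. Applying \eqref{eq:Schottky} to $\Lambda$ and $1/\Lambda$ gives the first bound in (a). The Schwarz formula on $|c|=\frac34$ gives the second.

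For (b), lift $f$ to a homeomorphism from $\C/\Gamma$ onto the torus $\C/\Gamma'$ branched over $0,f(z_1),f(z_2),\infty$, again with the origin over $\infty$. Lift further to $F:\C\to\C$ with $F(0)=0$. There is a sense-preserving real linear map $L$ with $L\Gamma=\Gamma'$ and $F(w+\gamma)=F(w)+L\gamma$ for $\gamma\in\Gamma$. After rescaling $\Gamma'$, we have $L=L_c$ with $c\in\D$.

The map $F$ is odd, because the lift commutes with the covering involutions. Hence $F(w_j)=L_cw_j$. The second covering is an affine function of the Weierstrass function of $L_c\Gamma$, so $f(z_2)/f(z_1)=\Lambda(c)$. This is the required congruence.

Away from $\frac12\Gamma$, the map $F$ is a $\nu$-homeomorphism. By \eqref{eq:Area}, \eqref{eq:Mean} and the Cauchy--Schwarz inequality, its gradient is integrable near the points of $\frac12\Gamma$. As $F$ is continuous, it belongs to $W^{1,1}_{\rm loc}(\C)$.
\end{proof}

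\section{Main Theorem and proof of Theorems \ref{thm:Criterion}, \ref{thm:All} and \ref{thm:Holder}}

\begin{thm}[Main Theorem]\label{thm:Main}
For each $n\ge0$ there is a constant $C_n$, depending only on $n$, with the following property. If $f$ is a $\mu$-homeomorphism of $\C$ onto $\C$ with $f(0)=0$, and $z_1,z_2$ are distinct points with $0<|z_2|\le|z_1|$, then
\begin{equation}\label{eq:Main}
\bigl|\Delta(f;z_1,z_2)-P_n(\mu;z_1,z_2)\bigr|_{\calC}
\le C_n\iint_\C\frac{|\mu|^{n+1}}{1-|\mu|^2}\,|\vphi_{z_1,z_2}|\,dx\,dy.
\end{equation}
\end{thm}

\begin{proof}
We may assume that the right hand side is finite. Then Lemma \ref{lem:Lift}(b) applies. Take $\nu,c$ from that lemma and $c_j,\eps$ from Theorem \ref{thm:Torus}. Constants in this proof depend only on $n$. By \eqref{eq:Mass} and \eqref{eq:Mean}, it suffices to show that
\begin{equation}\label{eq:Goal}
|H(c)-P_n(\mu;z_1,z_2)|_{\calC}\le C\ell\,\eps^{n+1}.
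\end{equation}
If $\eps=0$, then $c=0$ and $P_n=0$. So let $\eps>0$.

Put $b(\lambda)=\sum_{j=1}^nc_j\lambda^j$. By \eqref{eq:Torus1}, there is a constant $a>0$ such that $|b(\lambda)|\le\frac14$ for $|\lambda|\le a/\eps$. Cauchy's estimates and Lemma \ref{lem:Lift}(a) give
\begin{equation}\label{eq:hj}
H(b(\lambda))=\sum_{j\ge1}h_j\lambda^j,\qquad|h_j|\le C\ell\,(\eps/a)^j.
\end{equation}
Apply Lemma \ref{lem:Lift} and Theorem \ref{thm:Torus} to $f^{\lambda\mu}$, with $\lambda\to0$. The corresponding slope is $b(\lambda)+O(\lambda^{n+1})$, so
\[
\Delta(f^{\lambda\mu};z_1,z_2)=H(b(\lambda))+O(\lambda^{n+1}).
\]
No multiple of $2\pi i$ occurs, since both sides tend to $0$. Lemma \ref{lem:Taylor} now shows that $P_n(\mu;z_1,z_2)=h_1+\dots+h_n$.

Choose a constant $0<\eps_0\le a/2$ so small that $\eps\le\eps_0$ implies $|c-b(1)|\le\frac14$ in \eqref{eq:Torus1}. If $\eps\le\eps_0$, then $|c|\le\frac12$, and
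\[
|H(c)-P_n|\le|H(c)-H(b(1))|+\sum_{j>n}|h_j|\le C\ell\,\eps^{n+1}.
\]
If $\eps>\eps_0$, then $|P_n|\le C\ell\eps^{n+1}$ by \eqref{eq:hj}. Also $|H(c)|_{\calC}\le\pi+|\Re H(c)|\le C\ell\eps^{n+1}$, by Lemma \ref{lem:Lift}(a) and \eqref{eq:Torus2}. So \eqref{eq:Goal} holds in both cases.
\end{proof}

\begin{rem}
Since $\bigl|\mu-\frac{\mu}{1-|\mu|^2}\bigr|\le\frac{|\mu|^2}{1-|\mu|^2}$, we have $|P_1|\le J/\pi$. Hence $|\Delta|_{\calC}\le(\frac1\pi+\frac{C_1}2)J$. This is \eqref{eq:Sh} with an absolute constant.
\end{rem}

Two more lemmas are needed, and their proofs are postponed to \S\ref{sec:Lemmas}. The first makes the problem global. The second is needed because, for unbounded dilatation, the integral in \eqref{eq:Main} may diverge for some $z_1$.

\begin{lem}\label{lem:Extension}
Let $f$ be as in Theorem \ref{thm:Criterion}, with $f(0)=0$. There is a $\tilde\mu$-homeomorphism $\tilde f$ of $\C$ onto $\C$ such that $|\tilde\mu|^{n+1}/(1-|\tilde\mu|^2)\in L^1(m)$, and such that near $0$ we have $\tilde\mu=\mu$ and $\tilde f=\Psi\circ f$, with $\Psi$ conformal and $\Psi(0)=0$. The functions $W_n$ for $\mu$ and $\tilde\mu$ differ by a function which converges as $r\searrow0$.
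\end{lem}

\begin{lem}\label{lem:Pointwise}
There is an absolute constant $R_0$ with the following property. Let $h$ be a $\nu$-homeomorphism of the disk $D=\{|z-z_0|<R_0d\}$ such that
\[
\Area\{z\in D:|h(z)-z|>d\}\le d^2,\qquad
\iint_{D\cap\{|\nu|>1/2\}}\frac{dx\,dy}{1-|\nu|^2}\le d^2.
\]
Then $|h(z_0)-z_0|\le3R_0d$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
By Lemma \ref{lem:Extension}, we may assume that $f$ maps $\C$ onto $\C$, that $f(0)=0$, and that $g=|\mu|^{n+1}/(1-|\mu|^2)$ belongs to $L^1(m)$. Then $\mu\in L^{n+3}(m)$, and $\mu^{[n]}\in L^{n+3}(m)$ by \eqref{eq:Tbounded}. Put
\[
y(z)=\log\frac{f(z)}z+W_n(|z|),\qquad E=\calK g+\calK\mu^{[n]}.
\]
For $|z_1|<1$ and $|z_2|\le|z_1|/2$, use \eqref{eq:Decomp} on both sides of \eqref{eq:Main}. This gives
\[
|y(z_1)-y(z_2)|_{\calC}\le C\bigl(I_n(|z_1|)+E(z_1)+E(z_2)\bigr).
\]
By Lemma \ref{lem:K}, there is a sequence tending to $0$ along which $E\to0$. We may assume that the absolute values at least halve at each step. Along this sequence $y$ is Cauchy in $\calC$; let $y_0$ be its limit. Letting $z_2$ run through the sequence, we get
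\begin{equation}\label{eq:y}
|y(z)-y_0|_{\calC}\le C\bigl(I_n(|z|)+E(z)\bigr)\qquad(0<|z|<1).
\end{equation}

For small $z$, consider on $U=\{|\zeta-1|<\frac12\}$ the mapping
\[
h_z(\zeta)=\frac{f(z\zeta)}{z}\,e^{W_n(|z|)-y_0}
=\zeta\exp\bigl(y(z\zeta)-y_0+W_n(|z|)-W_n(|z\zeta|)\bigr).
\]
Its coefficient $\nu$ has modulus $|\mu(z\zeta)|$, so
\begin{equation}\label{eq:Bad}
\iint_{U\cap\{|\nu|>1/2\}}\frac{d\!\Area(\zeta)}{1-|\nu|^2}\le C\,I_n(2|z|).
\end{equation}
Let $z\to0$. Since $\mu^{[n]}\in L^{n+3}(m)$, both $W_n(|z|)-W_n(|z\zeta|)$ and $\calK\mu^{[n]}(z\zeta)$ tend to $0$ uniformly on $U$. Since $\calK g\in L^1(m)$, the function $\calK g(z\zeta)$ tends to $0$ in $L^1(U)$. By \eqref{eq:y}, $h_z$ tends to the identity in measure.

Hence, for each fixed $d<1/(2R_0)$, Lemma \ref{lem:Pointwise} applies at $z_0=1$ once $z$ is small. So $h_z(1)\to1$, which is the asymptotic formula with $c_0=e^{y_0}$. Finally, $W_n$ is continuous, so $e^{-W_n(r)}$ has a finite non-zero limit if and only if $W_n(r)$ converges.
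\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:All}]
Fix $0<|z|<1$, and write $\delta(\lambda)=\Delta(f^{\lambda\mu/k};1,z)=\sum_{j\ge1}\delta_j\lambda^j$ for $\lambda\in\D$. By \eqref{eq:Schottky} for $\lambda\mapsto f^{\lambda\mu/k}(z)$,
\[
-\Re\delta(\lambda)\le\frac C{1-|\lambda|}+\log\frac1{|z|}.
\]
Carath\'eodory's inequality $|\delta_j|s^j\le2\max_{|\lambda|=s}(-\Re\delta)$, with $s=j/(j+1)$, gives $|\delta_j|\le C(j+\log\frac1{|z|})$. Taking $\lambda=k$ and using Lemma \ref{lem:Taylor}, we obtain
\[
|\Delta(f;1,z)-P_N(\mu;1,z)|\le C(k)\Bigl(N+\log\frac1{|z|}\Bigr)k^N.
\]
For $N=N(|z|)$ this tends to $0$, since the assumption forces $N\to\infty$. This proves \eqref{eq:All}.

For $\mu=kz/\bar z$ we have $f^{\lambda\mu}(z)=z|z|^{2\lambda k/(1-\lambda k)}$. So $\Delta-P_N=\frac{2k^{N+1}}{1-k}\log\frac1{|z|}$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
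Since $\alpha\le1$, the conclusion is unaffected by the conformal map $\Psi$ of Lemma \ref{lem:Extension}. We therefore continue the proof of Theorem \ref{thm:Criterion} with $n=0$, so that $W_0=0$, $E=\calK g$ and $e^{y_0}=f'(0)$. Constants may now depend on $f$ and $\beta$. We have $I_0(s)\le C\min\{1,s^{2\alpha}\}$ for all $s>0$.

Let $r=|z|$ be small and $\zeta\in U$. The kernel $\kappa(\xi/\zeta)$ is at most $2/|\zeta-\xi|$ everywhere, and at most $6/|\xi|$ for $|\xi|\ge2$. Hence
\[
\calK g(z\zeta)\le2V(\zeta)+C\sum_{j\ge1}2^{-j}\min\{1,(2^jr)^{2\alpha}\},\qquad
V(\zeta)=\int_{|\xi|<2}\frac{g(z\xi)}{|\zeta-\xi|}\,dm(\xi).
\]
The sum is $O(r^\alpha)$. Indeed, for $\alpha<1$ use $\min\{1,x^2\}\le x$, and for $\alpha=1$ split it at $2^jr=1$. By \eqref{eq:y}, we get $|h_z(\zeta)-\zeta|\le Cr^\alpha$ wherever $V(\zeta)\le r^\alpha$.

Let $d=Mr^\alpha$. The integral of $V$ over $\{|\zeta-1|<R_0d\}$ is at most $2\pi R_0d\,I_0(2r)$. So the part of this disk where $V>r^\alpha$ has area at most $Cd^2/M$. The right hand side of \eqref{eq:Bad} is at most $Cd^2/M^2$. For a large fixed $M$ and all small $r$, Lemma \ref{lem:Pointwise} therefore gives $h_z(1)=1+O(r^\alpha)$, as required.

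For $\beta\ge2$, the map $z+z^2/2$ on $\D$ shows sharpness. For $\beta<2$, take $\Theta\in C_c^\infty(\D)$ with $\Theta(0)\ne0$ and Lipschitz constant at most $\frac14$. Set
\[
f(z)=z+\sum_{j\ge1}r_j\,\Theta\Bigl(\frac{z-a_j}{r_j}\Bigr),\qquad a_j=2^{-j},\quad r_j=\tfrac14a_j^{1+\beta/2}.
\]
The summands have disjoint supports, so $f$ is bi-Lipschitz, and $f'(0)=1$. Moreover $I_0(r)\le C\sum_{a_j<2r}(r_j/a_j)^2=O(r^\beta)$, while $f(a_j)-a_j=\frac14\Theta(0)a_j^{1+\beta/2}$.
\end{proof}

\section{Extension to the plane and the pointwise estimate}\label{sec:Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:Extension}]
Choose a disk $D=\{|z|<r_0\}$, relatively compact in the domain of $f$, with $I_n(r_0)<\infty$. Let $\Psi$ map the Jordan domain $f(D)$ conformally onto $D$, with $\Psi(0)=0$. Then $\Psi\circ f$ extends to a homeomorphism of $\overline D$. Its gradient is integrable on $D$, by \eqref{eq:Area} and the Cauchy--Schwarz inequality. Reflection in $\partial D$ therefore extends it to a $\tilde\mu$-homeomorphism $\tilde f$ of $\C$ onto $\C$. Both $|\tilde\mu|$ and $m$ are invariant under the reflection, which gives the integrability.

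A function in $X$ which vanishes near $0$ belongs to $X_{4,-1/4}$. So the identity
\[
\mu_{j+1}-\tilde\mu_{j+1}=\mu\,T(\mu_j-\tilde\mu_j)+(\mu-\tilde\mu)\,T\tilde\mu_j
\]
shows by induction that $\mu_j-\tilde\mu_j\in X_{4,-1/4}$. Functions in this space are $m$-integrable on $\D$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Pointwise}]
Normalize $z_0=0$ and $d=1$, and let $R_0\ge8$. Choose points $a,b$ with $|a|<1$ and $R_0-1<|b|<R_0$ which $h$ moves by at most $1$. Put $\delta=|h(a)-h(b)|\le R_0+3$. It suffices to prove that $|h(0)-h(a)|\le2\delta$, for then $|h(0)|\le2R_0+8$.

Suppose not, and let $B$ be the open disk of radius $2\delta$ about $h(a)$. For $1<s<R_0-1$, the Jordan curve $h(\{|z|=s\})$ surrounds $h(0)$ and $h(a)$, but not $h(b)$. It therefore meets the segment $[h(a),h(b)]$ and also leaves $B$. So its length in $B$ is at least $\delta$, and for a.e.\ such $s$,
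\[
\delta\le2\int_{|z|=s}\one_B(h)\,|h_z|\,|dz|.
\]
Integrate against $ds/s$, and put $t=\log(R_0-1)$. The Cauchy--Schwarz inequality and \eqref{eq:Area} give
\[
\delta^2t^2\le4\Area(B)\int_{A(1,R_0-1)}\frac{dm}{1-|\nu|^2}\le16\pi\delta^2\Bigl(\frac{8\pi}3t+1\Bigr).
\]
This is false if $R_0$ is a large enough absolute constant.
\end{proof}

\section{Oscillating coefficients and proof of Theorem \ref{thm:Modulus}}\label{sec:Osc}

By interpolation with change of measure \cite{SW}, the logarithm of the norm of $T$ on $X_{p,s}$ is convex in $(1/p,s)$, and hence continuous. In view of \eqref{eq:Tbounded}, we can fix $p>2$ and $0<s<1$ such that $k\|T\|<1$ on both spaces $X_\pm=X_{p,\pm s}$. Let $Y_\pm\subset X_\pm$ consist of the functions vanishing outside $\D$. Then
\[
L^\infty(\D)\subset Y_+,\qquad Y_-\subset Y_+\cap L^p(m)\cap L^1(m).
\]
If $|\mu|\le k\one_\D$, the Neumann series inverts $1-\mu T$ on both $Y_+$ and $Y_-$. The sum $\mu^{[\infty]}=\sum_j\mu_j\in Y_+$ solves $\rho=\mu(1+T\rho)$. Consequently,
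\begin{equation}\label{eq:Stability}
\rho\in Y_+,\quad\mu(1+T\rho)-\rho\in Y_-\quad\Longrightarrow\quad\mu^{[\infty]}-\rho\in Y_-.
\end{equation}
Put
\[
Q\rho(z)=\frac1\pi\iint_\D\frac{\rho(\zeta)}{\zeta(z-\zeta)}\,d\!\Area(\zeta).
\]
For fixed $z\ne0$, this is a bounded functional on $Y_+$. Lemma \ref{lem:Taylor} and \eqref{eq:Decomp} give
\begin{equation}\label{eq:Rep}
\log\frac{f^\mu(z)}z=Q\mu^{[\infty]}(z)+\text{const}.
\end{equation}

\begin{defn}
A function $\rho\in Y_+$ is {\it tame} if $Q\rho(z)$ converges as $z\to0$ and $\iint_{A(r,1)}\rho\,z^{-2}dx\,dy$ converges as $r\searrow0$.
\end{defn}

Every $\rho\in Y_-$ is tame. Indeed, the second integral converges absolutely, and
\[
\Bigl|\pi Q\rho(z)+\iint_{A(|z|,1)}\frac{\rho(\zeta)}{\zeta^2}\,d\!\Area(\zeta)\Bigr|\le\calK\rho(z)\to0.
\]
Write $\eta=z/\bar z$ and $A_l=A(2^{-l},2^{1-l})$ for $l\ge1$. Given positive numbers $t_l$, define $\tau(z)=t_l\log|z|$ on $A_l$.

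\begin{lem}\label{lem:Osc}
Let $g_j\in Y_+$ satisfy $\sum_j\|g_j\|_{Y_+}<\infty$. Let $b_j:\R\to\overline\D$ be measurable, with period $1$ and mean zero. There are numbers $t_l^0$ such that, if $t_l\ge t_l^0$ for all $l$, then $\gamma=\sum_jg_j\,b_j(\tau)$ satisfies
\begin{equation}\label{eq:Osc}
T(\eta\gamma)-\gamma\in X_-\qquad\text{and}\qquad\eta\gamma\text{ is tame}.
\end{equation}
\end{lem}

\begin{proof}
Fix $l$ and put $\gamma_l=\gamma\one_{A_l}$. We claim that
\begin{equation}\label{eq:Three}
\|T(\eta\gamma_l)-\gamma_l\|_{X_-}+\sup_\D|Q(\eta\gamma_l)|+\sup_r\Bigl|\int_{A(r,1)}\gamma_l\,dm\Bigr|\to0\quad(t_l\to\infty).
\end{equation}
The left hand side is a seminorm of $\gamma_l$, bounded by $C(l)\|\gamma_l\|_{L^p}$. By approximation, we may therefore assume that $\gamma_l=g\,b(\tau)$ with a single $g\in C_c^\infty(A_l)$.

Let $B$ be a primitive of $b$; it is bounded. Put $v=2g\,B(\tau)/t_l$. Then
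\[
zv_{\bar z}=\eta\gamma_l+O(1/t_l),\qquad zv_z=\gamma_l+O(1/t_l),
\]
with errors supported in $A_l$. Since $T(zv_{\bar z})=zv_z$ and $Q(zv_{\bar z})=v$, the first two terms of \eqref{eq:Three} are $O(1/t_l)$. So is the third, by integration by parts in $\log|z|$. This proves the claim.

Choose $t_l^0$ so that the left hand side of \eqref{eq:Three} is at most $2^{-l}$ for $t_l\ge t_l^0$. As $\gamma=\sum_l\gamma_l$ in $Y_+$, we get $T(\eta\gamma)-\gamma\in X_-$. The two functions in the definition of tameness are uniformly convergent sums of functions which have limits at $0$. So $\eta\gamma$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Modulus}]
In both parts we take $\mu=\eta q\chi$ on $\D$ and $\mu=0$ elsewhere. Here $\chi=a(\tau)$, and $a$ is a unimodular function of period $1$.

(a) Let $a(x)=e^{2\pi ix}$ and $\gamma=\sum_{j\ge1}(q\chi)^j$. Every $a^j$ with $j\ge1$ has mean zero, so we can choose the $t_l$ such that \eqref{eq:Osc} holds. Since $\mu(1+\gamma)=\eta\gamma$, we have
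\[
\mu\bigl(1+T(\eta\gamma)\bigr)-\eta\gamma=\mu\bigl(T(\eta\gamma)-\gamma\bigr)\in Y_-.
\]
By \eqref{eq:Stability}, $\mu^{[\infty]}$ is tame. By \eqref{eq:Rep}, $f^\mu$ is conformal at $0$.

(b) Let $a(x)=\exp\bigl(2\pi i\lfloor(n+1)x\rfloor/(n+1)\bigr)$. Then $a^j$ has mean zero for $1\le j\le n$, and $a^{n+1}=1$. Define, independently of the $t_l$,
\[
\sigma=q^{n+1},\qquad\rho^*=(\eta\sigma)^{[\infty]},\qquad G=\one_\D\,(1+T\rho^*)\in Y_+,
\]
so that $\rho^*=\eta\sigma G$. Choose the $t_l$ such that \eqref{eq:Osc} holds for each of the functions $(q\chi)^j$ with $1\le j\le n$, and also for $\gamma=G\sum_{j=1}^n(q\chi)^j$.

By induction, $\mu_j-\eta(q\chi)^j\in Y_-$ for $1\le j\le n$. So these $\mu_j$ are tame, and $W_1,\dots,W_n$ converge.

Next, put $\rho=\rho^*+\eta\gamma$. Since $\chi^{n+1}=1$,
\[
\mu(G+\gamma)=\eta G\sum_{j=1}^{n+1}(q\chi)^j=\rho.
\]
Hence $\mu(1+T\rho)-\rho=\mu(T(\eta\gamma)-\gamma)\in Y_-$. By \eqref{eq:Stability}, $\mu^{[\infty]}-\rho^*$ is tame. By \eqref{eq:Rep}, $f^\mu$ is conformal at $0$ if and only if $h=f^{\eta\sigma}$ is.

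It remains to see that $h$ is not, which is a classical length--area estimate (compare \cite{RW}). Let $\theta=\arg z$ and $\mathcal J=|z|^2\Jac h/|h|^2$. Then $|\partial_\theta\log h|^2=\frac{1-\sigma}{1+\sigma}\mathcal J$, so
\[
2|\partial_\theta\log h|\le\mathcal J+1-\sigma.
\]
On almost every circle about $0$, the mean of $|\partial_\theta\log h|$ is at least $1$. Integrating over $A=A(r,1)$, we obtain
\[
\int_A\sigma\,dm\le m(h(A))-m(A).
\]
If $h$ were conformal at $0$, the right hand side would stay bounded as $r\searrow0$. This contradicts $\int_\D\sigma\,dm=\infty$.
\end{proof}

We next show that the degree of the criterion is the least possible.

\begin{prop}\label{prop:Degree}
Let $n\ge1$, and let $\Phi_z$ $(0<|z|<1)$ be complex-valued polynomials of degree less than $n$ on the real vector space $L^\infty(\D)$. Then the equivalence
\[
f^\mu\text{ is conformal at }0\iff\Phi_z(\mu)\text{ converges as }z\to0
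\]
fails for some $\mu$ with $\|\mu\|_\infty\le\frac12$ and $I_n(1)<\infty$.
\end{prop}

\begin{proof}
Let $t=\log\frac1{|z|}$. For $\mu=\nu(t)\eta$ on $\D$, direct differentiation gives $f^\mu(z)=z\exp\bigl(-2\int_0^t\frac\nu{1-\nu}\bigr)$ in $\D$. Choose real numbers $\omega_1,\dots,\omega_n$ whose only integer relations are the multiples of $\omega_1+\dots+\omega_n=0$. For $E\subset\{1,\dots,n\}$, put
\[
\nu_E(t)=\frac{(1+t)^{-1/n}}{2n}\sum_{l\in E}e^{i\omega_lt},\qquad\mu_E=\nu_E\,\eta.
\]
Each $\mu_E$ has $I_n(1)<\infty$. Up to an integrable function, $\nu_E/(1-\nu_E)$ is a linear combination of terms $(1+t)^{-j/n}e^{i\omega t}$ with $1\le j\le n$. The terms with $\omega\ne0$ have convergent integrals. A term with $\omega=0$ occurs exactly when $E$ is the whole set, and it is then a positive multiple of $(1+t)^{-1}$.

So $f^{\mu_E}$ is conformal at $0$ exactly when $E$ is a proper subset. On the other hand, $\sum_E(-1)^{|E|}\Phi_z(\mu_E)=0$, because differences of order $n$ annihilate $\Phi_z$. Convergence for all proper subsets thus implies convergence for the whole set.
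\end{proof}

\begin{example}
Finally we verify the claim about \eqref{eq:Example}. We may take $\mu=u(t)(\cos t+b\cos\theta)\eta$, where $u$ is smooth and small, vanishes for $t\le0$, and equals $t^{-1/2}$ for large $t$. Then $I_2(1)<\infty$. The function $v=-2u(t)(\sin t+ib\sin\theta)$ satisfies
\[
zv_{\bar z}=\mu+O(|u'|),\qquad zv_z=u\,(\cos t-b\cos\theta)+O(|u'|).
\]
Since $u'\in L^{5/4}(m)$ and $\mu\in L^5(m)$, it follows from \eqref{eq:Tbounded} that $\mu_2$ equals $u^2(\cos^2t-b^2\cos^2\theta)\eta$ up to a function in $L^1(m)$. Hence $W_2(r)-(1-b^2)\log\log\frac1r$ converges, and Theorem \ref{thm:Criterion} gives the stated asymptotics.
\end{example}

\appendix
\section*{Appendix A. Proof of Theorem \ref{thm:Torus}}

The map $F$ induces a homeomorphism between two tori whose areas have ratio $1-|c|^2$. By \eqref{eq:Area},
\begin{equation}\label{eq:JacMean}
\av{(1-|\nu|^2)|F_w|^2}=\av{\Jac F}\le1-|c|^2.
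\end{equation}
Since $\av{F_w}=1$, the Cauchy--Schwarz inequality gives
\[
\frac1{1-|c|^2}\le\av{\frac1{1-|\nu|^2}}\le\frac43+2^{n+1}\eps^{n+1}.
\]
This proves \eqref{eq:Torus2}.

\smallskip
{\it Comparison with a Lipschitz map.}
Let $G$ be any Lipschitz map of slope $b$, not necessarily injective, and put $R=\nu G_w-G_{\bar w}$. We claim that
\begin{equation}\label{eq:Compare}
\bigl|c-b-\av{G_wR}\bigr|\le3\av{\frac{|R|^2}{1-|\nu|^2}}.
\end{equation}
Suppose that $U\in W^{1,1}_{\rm loc}$ and $V$ is Lipschitz, and that each is a real linear map plus a periodic one. Then $\av{U_{\bar w}V_w-U_wV_{\bar w}}$ depends only on the linear parts, as one sees by mollifying $U$ and integrating by parts. In particular,
\begin{equation}\label{eq:Null}
\av{F_wR}=\av{F_{\bar w}G_w-F_wG_{\bar w}}=c-b.
\end{equation}

Put $D=F-G$ and expand $\Jac D=|D_w|^2-|D_{\bar w}|^2$. The preceding observation applies to the mixed terms and to $\Jac G$, while \eqref{eq:JacMean} applies to $\Jac F$. So $\av{\Jac D}$ is at most the Jacobian of the linear part of $D$, which is $-|c-b|^2\le0$. From $D_{\bar w}=\nu D_w+R$ we get
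\[
(1-|\nu|^2)|D_w|^2\le\Jac D+2|D_w||R|+|R|^2.
\]
The numbers $x=\av{(1-|\nu|^2)|D_w|^2}^{1/2}$ and $y=\av{|R|^2/(1-|\nu|^2)}^{1/2}$ are finite, and they therefore satisfy $x^2\le2xy+y^2$. Hence $x\le3y$, and $|\av{D_wR}|\le xy\le3y^2$. Together with \eqref{eq:Null}, this proves \eqref{eq:Compare}.

For $n=0$, the choice $G(w)=w$ gives $|c|\le4\eps$, as required.

\smallskip
{\it The approximate solution.}
Let $n\ge1$ and $p=n+1$. Norms are taken with respect to the mean, and $C$ depends only on $n$. For $1<s<\infty$, the norm of $S_\Gamma$ on $L^s$ is bounded in terms of $s$ alone. This follows from de Leeuw's theorem on restricting a Fourier multiplier to a lattice (\cite{dL}; see \cite{G}, \S4.3), because linear changes of variable preserve the multiplier norm of $S$. H\"older's inequality and $|\nu|<1$ give, by induction,
\begin{equation}\label{eq:Chain}
\|\nu_j\|_{p/j}\le C\eps^j,\qquad\|\nu_j\|_p\le C\eps\qquad(1\le j\le n+1).
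\end{equation}
Here $S_\Gamma$ is used only on the spaces $L^{p/j}$ with $j\le n$, for which $p/j>1$. The bound for $c_j$ in \eqref{eq:Torus1} follows. The remaining bound is trivial if $\eps>1$, so let $\eps\le1$.

Put $h=\nu_1+\dots+\nu_n$ and $b=\av h=c_1+\dots+c_n$. Let $v$ be a periodic function with $v_{\bar w}=h-b$ and $v_w=S_\Gamma h$. It is continuous, because $h\in L^s$ for all finite $s$. Moreover,
\begin{equation}\label{eq:Residual}
\|\nabla v\|_p\le C\eps,\qquad\nu(1+v_w)-(b+v_{\bar w})=\nu_{n+1}.
\end{equation}

\smallskip
{\it Lipschitz truncation.}
Let $M$ be the Hardy--Littlewood maximal function of $|\nabla v|$ in the plane, and let $B=\{M>1\}$. Both are periodic. We have $\av{M^p}\le C\av{|\nabla v|^p}$, with the constant of the planar maximal inequality. To see this, restrict the radii in $M$ to a bounded range, apply the planar inequality on large disks, divide by their areas, and then remove the restriction. Hence $\av{\one_B}\le C\eps^p$.

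The standard inequality
\[
|v(w)-v(w')|\le C|w-w'|\,\bigl(M(w)+M(w')\bigr)
\]
shows that $v$ is $C$-Lipschitz on $\C\sminus B$. Extend its real and imaginary parts from $\C\sminus B$ by McShane's formula, which preserves periodicity. Call the extension $\tilde v$; if $B=\C$, take $\tilde v=0$. Then $\nabla\tilde v=\nabla v$ a.e.\ outside $B$.

Apply \eqref{eq:Compare} to $G=w+b\bar w+\tilde v$. We have $|G_w|+|R|\le C$ a.e., and $R=\nu_{n+1}$ a.e.\ outside $B$ by \eqref{eq:Residual}. By \eqref{eq:Chain},
\[
\av{|R|}\le\|\nu_{n+1}\|_1+C\av{\one_B}\le C\eps^p.
\]
Considering the sets $|\nu|\le\frac12$ and $|\nu|>\frac12$ separately, we also get
\[
\frac{|R|^2}{1-|\nu|^2}\le C|R|+C\,\frac{|\nu|^p}{1-|\nu|^2}.
\]
Thus \eqref{eq:Compare} yields $|c-b|\le C\eps^{n+1}$, which completes the proof of \eqref{eq:Torus1}. \qed

\begin{thebibliography}{AIM}

\bibitem[AF]{AF} Acerbi, E. and Fusco, N., Semicontinuity problems in the calculus of variations. Arch. Rational Mech. Anal. 86 (1984), 125--145.

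\bibitem[A1]{A1} Ahlfors, L. V., Lectures on quasiconformal mappings. Second edition. American Mathematical Society, 2006.

\bibitem[A2]{A2} Ahlfors, L. V., Conformal invariants: topics in geometric function theory. McGraw-Hill, 1973.

\bibitem[AIM]{AIM} Astala, K., Iwaniec, T. and Martin, G., Elliptic partial differential equations and quasiconformal mappings in the plane. Princeton University Press, 2009.

\bibitem[Br]{Br} Brakalova, M. A., Sufficient and necessary conditions for conformality. Part II. Analytic viewpoint. Ann. Acad. Sci. Fenn. Math. 35 (2010), 235--254.

\bibitem[BJ]{BJ} Brakalova, M. and Jenkins, J. A., On the local behavior of certain homeomorphisms. Kodai Math. J. 17 (1994), 201--213.

\bibitem[dL]{dL} de Leeuw, K., On $L_p$ multipliers. Ann. of Math. 81 (1965), 364--379.

\bibitem[D]{D} Dyn'kin, E. M., Smoothness of a quasiconformal mapping at a point. St. Petersburg Math. J. 9 (1998), 601--605.

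\bibitem[G]{G} Grafakos, L., Classical Fourier analysis. Third edition. Springer, 2014.

\bibitem[GM]{GM} Gutlyanski\u\i, V. and Martio, O., Conformality of a quasiconformal mapping at a point. J. Anal. Math. 91 (2003), 179--192.

\bibitem[HL]{HL} Harris, W. A., Jr. and Lutz, D. A., A unified theory of asymptotic integration. J. Math. Anal. Appl. 57 (1977), 571--586.

\bibitem[LV]{LV} Lehto, O. and Virtanen, K. I., Quasiconformal mappings in the plane. Second edition. Springer, 1973.

\bibitem[RW]{RW} Reich, E. and Walczak, H. R., On the behavior of quasiconformal mappings at a point. Trans. Amer. Math. Soc. 117 (1965), 338--351.

\bibitem[R]{R} Ryazanov, V. I., Solution of the Reich--Walczak problem on conformality in the sense of Belinski\u\i--Lavrent'ev. Ukrain. Mat. Zh. 44 (1992).

\bibitem[RV]{RV} Ryazanov, V. and Vuorinen, M., On Belinskii conformality in countable sets of points. Proc. Amer. Math. Soc. 129 (2001), 3049--3056.

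\bibitem[Sh]{Sh} Shishikura, M., Conformality of quasiconformal mappings at a point, revisited. Ann. Acad. Sci. Fenn. Math. 43 (2018), 981--990; arXiv:1802.09137.

\bibitem[St]{St} Stein, E. M., Note on singular integrals. Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem[SW]{SW} Stein, E. M. and Weiss, G., Interpolation of operators with change of measures. Trans. Amer. Math. Soc. 87 (1958), 159--172.

\end{thebibliography}
\end{document}
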